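\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{Tur\'an numbers of expansions of planar and degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $r$-uniform expansion $G^+$ of a graph $G$ is formed by adding $r-2$ vertices of degree one to each edge. Let $\sigma$ be the least size of a set that meets every edge of $G^+$ exactly once. We prove that the Tur\'an number of $G^+$ satisfies
\[ \ex_r(n,G^+)=(\sigma-1)\binom{n}{r-1}+O(n^{r-2}) \]
for every planar graph $G$ and every $r\ge 7$, and for every $d$-degenerate graph $G$ and every $r>\chi(G)(d+1)$. Earlier general results needed $r$ to be large in terms of the treewidth or the maximum degree of $G$. For planar graphs the formula can fail when $r\le 4$. For bipartite $d$-degenerate graphs we show that the uniformity required has order $\sqrt d$. These results rest on a reduction: the formula holds whenever $r\ge\chi(G)+2$ and $G$-free graphs have $o(n^{r-1})$ cliques of size $r$. We also show that it fails for $r=3$ for some graphs of treewidth two, which answers a question of Kostochka, Mubayi and Verstra\"ete.
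\end{abstract}

\section{Introduction}

Given an $r$-uniform hypergraph, or \emph{$r$-graph}, $F$, write $\ex_r(n,F)$ for the largest size of an $F$-free $r$-graph on $n$ vertices. The \emph{$r$-uniform expansion} $G^+$ of a graph $G$ is obtained by adding $r-2$ new vertices to each edge of $G$, no new vertex being used twice. The value of $r$ will be clear from the context. Throughout, $G$ is a fixed graph with at least one edge and no isolated vertices, $r$ is fixed, and $n\to\infty$.

A \emph{crosscut} of a hypergraph is a set of vertices meeting each edge exactly once~\cite{FF}. For $r\ge3$, the smallest crosscut of $G^+$ has size
\begin{equation}\label{sigma}
\sigma=\sigma(G)=\min\{|I|+|G-I| : I \text{ is an independent set of } G\},
\end{equation}
where $|G-I|$ is the number of edges missing $I$. The $r$-sets that meet a fixed set of $\sigma-1$ vertices exactly once contain no copy of $G^+$, so
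\begin{equation}\label{lower}
\ex_r(n,G^+)\ge(\sigma-1)\binom{n-\sigma+1}{r-1}.
\end{equation}
A central problem about expansions is to decide when this bound is asymptotically tight; see the survey~\cite{MV}. We study the stronger statement
\begin{equation}\label{main}
\ex_r(n,G^+)=(\sigma(G)-1)\binom{n}{r-1}+O(n^{r-2}).
\end{equation}

The bound (\ref{lower}) is known to be asymptotically tight for paths and cycles~\cite{FJS,FJ,KMV1} and for forests~\cite{Furedi,KMV2}. The work of F\"uredi and Jiang~\cite{FJ2} on hypergraph trees covers graphs whose treewidth is small compared with $r$. Keller and Lifshitz~\cite{KL} treated arbitrary $G$ when $r$ is large in terms of $G$. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} determined $\ex_r(n,G^+)$ within a factor $1+\varepsilon$ when $r$ is large in terms of $\varepsilon$ and the maximum degree of $G$. The last two papers also allow $r$ to grow with $n$, which we do not. Here we show that the uniformity required is governed by the sparsity of $G$ alone, however large its degrees and its treewidth may be.

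\subsection{Expansions of planar graphs}

Kostochka, Mubayi and Verstra\"ete~\cite{KMV3} raised the problem of evaluating the Tur\'an numbers of expansions of planar graphs, and studied it for $r=3$. In that case even the order of magnitude is hard to find. The octahedron gives $\Omega(n^{5/2})$ edges~\cite{KMV3}, and Goenka~\cite{Goenka} recently showed that the wheel with four spokes gives $\Omega(n^{2.0002})$. Planar graphs have unbounded degree and unbounded treewidth, so the results above do not supply any single $r$ for which (\ref{lower}) is tight for all of them. Our first theorem does.

\begin{theorem}\label{planar}
If $G$ is planar and $r\ge7$, then {\rm(\ref{main})} holds. More generally, {\rm(\ref{main})} holds if $G$ embeds in a surface of Euler genus $g$ and $r\ge 4g+7$.
\end{theorem}

The number $7$ cannot be lowered by more than two.

\begin{proposition}\label{four}
There are a planar graph $G$ and $c>0$ such that $\ex_4(n,G^+)=\Omega(n^{3+c})$.
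\end{proposition}

\begin{question}\label{q1}
Does {\rm(\ref{main})} hold for every planar graph when $r=5$ and when $r=6$?
\end{question}

\subsection{Expansions of degenerate graphs}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

\begin{theorem}\label{degenerate}
If $G$ is $d$-degenerate and $r>\chi(G)(d+1)$, then {\rm(\ref{main})} holds. In particular, it holds for all $r>(d+1)^2$.
\end{theorem}

Thus for every proper minor-closed class there is an $r_0$ such that (\ref{main}) holds for all graphs in the class and all $r\ge r_0$. Some dependence on $d$ is needed, because $\ex_r(n,K_{d+1}^+)=\Theta(n^r)$ for $r\le d$. For bipartite graphs we find the correct order of this dependence.

\begin{theorem}\label{bipartite}
Let $G$ be bipartite.
\begin{itemize}
\item[\rm(i)] If $r\ge4$ and $\ex_2(n,G)=O(n^{1+\alpha})$, where $\alpha>0$ and $1+\alpha+\dots+\alpha^{r-1}<r-1$, then {\rm(\ref{main})} holds.
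\item[\rm(ii)] If $G$ is $d$-degenerate and $(r-1)(r-2)>8d$, then {\rm(\ref{main})} holds.
\end{itemize}
On the other hand, if $r\ge3$ and $r(r-1)<2d$, then {\rm(\ref{main})} fails for some $d$-degenerate bipartite graph.
\end{theorem}

For $r=3$ the inequality in (i) says that $1+\alpha$ is less than the golden ratio, a condition under which $\ex_3(n,G^+)=O(n^2)$ is proved in~\cite{KMV3}. For example, the cube $Q$ has $\ex_2(n,Q)=O(n^{8/5})$ by~\cite{ES}, so
\[ \ex_r(n,Q^+)=3\binom{n}{r-1}+O(n^{r-2})\qquad\text{for all } r\ge4. \]

\subsection{Crosscuts and cliques}

Let $\ex(n,K_r,G)$ be the largest number of $r$-cliques in a $G$-free graph on $n$ vertices~\cite{AS}. These cliques form a $G^+$-free $r$-graph, so
\begin{equation}\label{cliques}
\ex_r(n,G^+)\ge\ex(n,K_r,G).
\end{equation}
Gerbner~\cite{Gerbner} proved that the two sides of (\ref{cliques}) differ by $O(n^{r-1})$. The theorems above are deduced from the next result, which determines the Tur\'an number when the right side is negligible. Let $\tau(G)$ be the least size of a vertex cover of $G$, and note that $\tau(G)\le\sigma(G)$.

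\begin{theorem}\label{reduction}
If $r\ge\chi(G)+2$ and $\ex(n,K_r,G)=o(n^{r-1})$, then {\rm(\ref{main})} holds.

Suppose in addition that the minimum in {\rm(\ref{sigma})} is attained by a set $I$ with $|G-I|\ge1$, as is always the case when $G$ is not bipartite. Then for large $n$,
\[ \ex_r(n,G^+)\le\binom nr-\binom{n-\sigma+1}{r}, \]
with equality if and only if $\tau(G)=\sigma(G)$.
\end{theorem}

The hypotheses of Theorem \ref{reduction} will be verified in all the positive cases of Theorems \ref{planar}, \ref{degenerate} and \ref{bipartite}, so the exact statement applies there too. A further consequence is that, for every graph, the right order of magnitude at one uniformity forces the right asymptotics two steps later.

\begin{corollary}\label{transition}
If $\ex_m(n,G^+)=O(n^{m-1})$ for some $m\ge2$, then {\rm(\ref{main})} holds for all $r\ge m+2$. If $\chi(G)<m$, it also holds for $r=m+1$.
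\end{corollary}

The condition $r\ge\chi(G)+2$ in Theorem \ref{reduction} cannot be replaced by $r\ge\chi(G)+1$, as the following example shows. The example also gives a negative answer to~\cite[Question 3]{KMV3}, which asks whether (\ref{lower}) is asymptotically tight for $r=3$ and all graphs of treewidth two.

\begin{proposition}\label{twtwo}
For every $t\ge1$ there is a bipartite graph $G$ of treewidth two with $\sigma(G)\le8$ and $\ex(n,K_3,G)=O(n^{7/4})$ such that $\ex_3(n,G^+)\ge(t/8-o(1))n^2$.
\end{proposition}

\section{Preliminaries}

{\bf Notation and terminology.} We identify a hypergraph with its set of edges. For a set $Z$ of vertices, $H-Z$ consists of the edges of $H$ disjoint from $Z$. The \emph{shadow} $\partial H$ is the graph of all pairs contained in edges of $H$. A \emph{linear star} is a family of edges through a vertex, its \emph{center}, that are otherwise pairwise disjoint. We write $v=|V(G)|$ and $h=|V(G^+)|$. Implied constants depend only on $G$ and $r$, unless other parameters have been fixed.

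We use three classical results.

\begin{lemma}[Erd\H os~\cite{Erdos}]\label{erdos}
Fix $k\ge2$ and $s\ge1$. An $n$-vertex $k$-graph containing no complete $k$-partite $k$-graph with parts of size $s$ has $o(n^k)$ edges. In particular, $\ex(n,K_k,G)=o(n^k)$ for $k\ge\chi(G)$.
\end{lemma}

\begin{lemma}[Kruskal~\cite{Kruskal}, Katona~\cite{Katona}]\label{kk}
For $r>m\ge2$, a graph with $N$ cliques of size $m$ has at most $N^{r/m}$ cliques of size $r$.
\end{lemma}

\begin{lemma}[Duke and Erd\H os~\cite{DE}]\label{de}
Fix $r\ge3$ and $t\ge1$. An $n$-vertex $r$-graph with no linear star of $t$ edges has $O(n^{r-2})$ edges.
\end{lemma}

The next lemma iterates the argument behind the golden ratio theorem of~\cite{KMV3}.

\begin{lemma}\label{iterate}
If $\ex_2(n,G)=O(n^{1+\alpha})$ with $\alpha>0$, then $\ex(n,K_r,G)=O(n^{1+\alpha+\dots+\alpha^{r-1}})$ for all $r\ge2$.
\end{lemma}

\begin{proof}
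The case $r=2$ is the hypothesis. By repeatedly deleting a vertex of least degree, we can order the vertices of a $G$-free graph so that each has at most $Cn^\alpha$ later neighbors. Counting cliques by their first vertex gives $\ex(n,K_r,G)\le n\cdot\ex(\lfloor Cn^\alpha\rfloor,K_{r-1},G)$, and the lemma follows by induction.
\end{proof}

Finally, we use a distinction between pairs that is standard in the study of expansions; compare~\cite{Furedi,KMV3,Gerbner}. A pair $P$ of vertices of an $r$-graph $H$ is \emph{light} if there is a set $B(P)$ of at most $h$ vertices, disjoint from $P$, that meets every edge containing $P$. We fix one such set for each light pair. All other pairs are \emph{heavy}.

\begin{lemma}\label{heavy}
If $H$ is $G^+$-free, then the graph of its heavy pairs is $G$-free.
\end{lemma}

\begin{proof}
Suppose the heavy pairs contain a copy of $G$, and enlarge its edges one at a time. At each step at most $h$ vertices outside the current pair have been used, so some edge of $H$ contains the pair and avoids them. This produces a copy of $G^+$.
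\end{proof}

\section{Proofs of Propositions}

{\bf Proof of Proposition \ref{four}.} Wegner~\cite{Wegner} found a planar graph $G$ such that, in every proper coloring with four colors, each two color classes induce a subgraph containing a cycle. We adapt a construction from~\cite{KMV3}. Take disjoint sets $V_1,\dots,V_4$ of size $\lfloor n/4\rfloor$. For some $c>0$ there is a bipartite graph $F$ on $V_1\cup V_2$ with girth greater than $v$ and $\Omega(n^{1+c})$ edges. Let $H$ consist of all sets $e\cup\{x,y\}$ with $e\in F$, $x\in V_3$ and $y\in V_4$. Then $|H|=\Omega(n^{3+c})$. A copy of $G$ in $\partial H$ would be properly colored by $V_1,\dots,V_4$, so it would give a cycle of length at most $v$ in $F$. Hence $H$ is $G^+$-free. \qed

\bigskip

\noindent{\bf Proof of Proposition \ref{twtwo}.} Start with a cycle $c_1c_2c_3c_4$, join each $c_i$ to a new vertex $a_i$, and attach $t$ leaves to each $a_i$. The resulting graph $G$ is bipartite and has treewidth two. Taking $I=\{a_1,\dots,a_4\}$ shows that $\sigma(G)\le8$. A graph with more than $\ex_2(n,C_4)+vn$ edges has a subgraph of minimum degree at least $v$ containing a $4$-cycle, and this cycle extends greedily to $G$. So $\ex_2(n,G)=O(n^{3/2})$, and Lemma \ref{iterate} gives $\ex(n,K_3,G)=O(n^{7/4})$.

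Split $n$ vertices into nearly equal sets $A$ and $Z$. Let $F$ be a union of disjoint copies of a fixed $t$-regular $C_4$-free graph, covering all but $O(1)$ vertices of $A$. Let $H=\{e\cup\{z\}:e\in F,\ z\in Z\}$, so that $|H|=(t/8-o(1))n^2$. Every triple through a vertex $x\in A$ contains an $F$-neighbor of $x$. Hence $x$ is not the center of a linear star with $t+1$ edges. In a copy of $G^+$, each $a_i$ would therefore lie in $Z$. No triple has two vertices in $Z$, so each $c_i$ would lie in $A$, giving a $4$-cycle in $F$. Thus $H$ is $G^+$-free. \qed

\section{Proof of Theorem \ref{reduction}}

In this section $k=\chi(G)$, and we assume that $r\ge k+2$ and $\ex(n,K_r,G)=o(n^{r-1})$. Note that $r\ge4$. Fix an independent set $I$ attaining the minimum in (\ref{sigma}), with $|G-I|\ge1$ if this is possible. Let $X$ be the crosscut of $G^+$ consisting of $I$ and one new vertex from each edge of $G-I$. Thus $|X|=\sigma$.

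We first show that a bounded set of vertices meets almost every edge.

\begin{lemma}\label{cover}
For every $\varepsilon>0$ there is $K$ such that, for large $n$, every $G^+$-free $r$-graph $H$ on $n$ vertices has a set $Z$ of at most $K$ vertices with $|H-Z|\le\varepsilon n^{r-1}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of heavy pairs, which is $G$-free by Lemma \ref{heavy}. For each $e\in H$ and each light pair $P\subset e$, choose a vertex $z_e(P)\in e\cap B(P)$. We discard three kinds of edges $e$.

\begin{itemize}
\item[(a)] \emph{All pairs in $e$ are heavy.} There are at most $\ex(n,K_r,G)=o(n^{r-1})$ such edges.

\item[(b)] \emph{There are light pairs $P,Q\subset e$ with $z_e(Q)\notin P\cup\{z_e(P)\}$.} Choose the $r-2$ vertices of $e$ other than $z_e(P)$ and $z_e(Q)$. They include $P$, so there are $O(1)$ choices for $P$ and $z_e(P)$, and then $O(1)$ choices for $Q$ and $z_e(Q)$. So there are $O(n^{r-2})$ such edges.

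\item[(c)] \emph{There is a light pair $P\subset e$ such that $e\setminus\{z_e(P)\}$ contains a $k$-clique of $\Gamma$.} By Lemma \ref{erdos}, there are $o(n^{r-1})$ choices for $e\setminus\{z_e(P)\}$, and then $O(1)$ choices for $P$ and $z_e(P)$. So there are $o(n^{r-1})$ such edges.
\end{itemize}

Let $e$ be a remaining edge. We claim that $z_e(P)$ is the same for all light pairs $P\subset e$. Suppose it takes two different values $a$ and $b$. Since (b) fails, every light pair $P\subset e$ with $z_e(P)\ne a$ contains $a$, and every one with $z_e(P)=a$ contains $b$. So $e\setminus\{a,b\}$ is a clique of $\Gamma$ of size $r-2\ge k$, and (c) holds, a contradiction.

Call the common value $z$ the \emph{apex} of $e$. Let $\Gamma_z$ be the graph of light pairs $P$ with $z\in B(P)$. All light pairs in $e$ belong to $\Gamma_z$ and avoid $z$. They do not all contain one vertex $y$, as otherwise $e\setminus\{y,z\}$ would be a clique of $\Gamma$ and (c) would hold. Therefore $e\setminus\{z\}$ contains two disjoint edges of $\Gamma_z$ or a triangle of $\Gamma_z$. Writing $b_z=|\Gamma_z|\le n^2$ and using Lemma \ref{kk} for the triangles, the number of remaining edges with apex $z$ is at most
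\[ b_z^2n^{r-5}+b_z^{3/2}n^{r-4}\le 2b_z^{3/2}n^{r-4}. \]
Also $\sum_z b_z\le hn^2/2$. Put $\eta=\varepsilon/(2h)$ and $Z=\{z:b_z\ge\eta^2n^2\}$. Then $|Z|\le h/(2\eta^2)$, and the number of remaining edges with apex outside $Z$ is at most $2n^{r-4}\cdot\eta n\cdot hn^2/2=\varepsilon n^{r-1}/2$.
\end{proof}

Taking $\varepsilon=1$, we obtain a constant $C_0$ such that
\begin{equation}\label{crude}
\ex_r(n,G^+)\le C_0n^{r-1}\qquad\text{for all } n\ge1.
\end{equation}

For a set $L$ of vertices of $H$, let $M(L)$ be the family of $(r-1)$-sets $f$ disjoint from $L$ such that $f\cup\{z\}\notin H$ for some $z\in L$.

\begin{lemma}\label{stability}
For every $\delta>0$ and large $n$, every $G^+$-free $r$-graph $H$ on $n$ vertices with $|H|=\ex_r(n,G^+)$ has a set $L$ of $\sigma-1$ vertices with $|M(L)|\le\delta n^{r-1}$.
\end{lemma}

\begin{proof}
We may assume $\delta<1/(r-1)!$. Put $\varepsilon=\delta/(4r)$, take $Z$ from Lemma \ref{cover}, and let $W=V(H)\setminus Z$. For an $(r-1)$-set $f\subset W$ and an $(r-2)$-set $g\subset W$, define
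\begin{align*}
L(f)&=\{z\in Z: f\cup\{z\}\in H\},\\
L^*(g)&=\{z\in Z: g\cup\{w,z\}\in H \text{ for at least } h \text{ vertices } w\in W\}.
\end{align*}

We claim that only $o(n^{r-2})$ sets $g$ have $|L^*(g)|\ge\sigma$. Otherwise, as $|Z|$ is bounded, Lemma \ref{erdos} gives a $\sigma$-set $S\subseteq Z$ and a complete $(r-2)$-partite $(r-2)$-graph with parts of size $h$, all of whose edges $g$ satisfy $S\subseteq L^*(g)$. Map $X$ bijectively to $S$. Since $k\le r-2$, we can map $V(G)\setminus I$ injectively to the parts, with adjacent vertices in different parts. Now complete the edges of $G^+$ one at a time. The part of the current edge already embedded consists of some $z\in S$ and one or two vertices in different parts. Extend these one or two vertices to a transversal $g$ using new vertices, and then choose a new vertex $w$ with $g\cup\{w,z\}\in H$. Fewer than $h$ vertices have been used at each choice, so this is possible. We obtain a copy of $G^+$, and the claim follows.

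Call $f$ \emph{regular} if $L(f)\subseteq L^*(g)$ and $|L^*(g)|\le\sigma-1$ for every $(r-2)$-set $g\subset f$. The first condition fails for at most $h|Z|n^{r-2}$ sets $f$. Together with the claim, this shows that all but $o(n^{r-1})$ sets $f$ are regular. Call $f$ \emph{full} if it is regular and $|L(f)|=\sigma-1$, and let $N$ be the number of $(r-1)$-subsets of $W$ that are not full. Only $O(n^{r-2})$ edges have two vertices in $Z$, so
\[ |H|\le|H-Z|+\sum_f|L(f)|+O(n^{r-2})\le(\sigma-1)\binom n{r-1}-N+(\varepsilon+o(1))n^{r-1}. \]
By (\ref{lower}), $N\le2\varepsilon n^{r-1}$ for large $n$.

If two full sets share an $(r-2)$-set $g$, then both have list $L^*(g)$. Choose distinct vertices $u_1,\dots,u_{2r-2}\in W$ uniformly at random, and put $f_i=\{u_{i+1},\dots,u_{i+r-1}\}$ for $0\le i\le r-1$. With probability at least $1-3r!\,\varepsilon>0$, all $r$ of these sets are full, and then $L(f_0)=L(f_{r-1})$. Hence there is a full set $f_0$ such that $L(f)=L(f_0)$ for all but a proportion $3r!\,\varepsilon$ of the $(r-1)$-sets $f\subset W\setminus f_0$. With $L=L(f_0)$ we get
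\[ |M(L)|\le3r\varepsilon n^{r-1}+O(n^{r-2})\le\delta n^{r-1}. \qedhere \]
\end{proof}

\noindent{\bf Proof of Theorem \ref{reduction}.} By (\ref{lower}), the lower bound in (\ref{main}) holds. For the upper bound, put $\gamma=1/(2r!\,|G|)$ and choose $0<\delta\le\gamma$ so small that
\begin{equation}\label{delta}
2^rC_0\Bigl(\frac{r-1}{\gamma}\Bigr)^{r-2}\delta^{r-3}\le\frac12.
\end{equation}
Let $n$ be large, let $H$ be $G^+$-free with $|H|=\ex_r(n,G^+)$, take $L$ from Lemma \ref{stability}, and write $M=M(L)$. Call a vertex outside $L$ \emph{bad} if it lies in more than $\gamma n^{r-2}$ members of $M$, and \emph{good} otherwise. The number $\beta$ of bad vertices satisfies
\begin{equation}\label{beta}
\beta\le\frac{(r-1)|M|}{\gamma n^{r-2}}\le\frac{(r-1)\delta n}{\gamma}.
\end{equation}
Let $H_1$ consist of the edges of $H-L$ with at most one good vertex, and let $H_2$ consist of the other edges of $H-L$.

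\medskip

\emph{The size of $H_1$.} If $\beta=0$, then $H_1$ is empty. Otherwise, split the good vertices into at most $2n/\beta$ groups of size at most $\beta$. Each edge of $H_1$ lies in the union of one group and the set of bad vertices. By (\ref{crude}),
\[ |H_1|\le\frac{2n}{\beta}\,C_0(2\beta)^{r-1}=2^rC_0\,n\,\beta\cdot\beta^{r-3}\le\frac{|M|}2. \]
In the last step we applied the first bound in (\ref{beta}) to $\beta$ and the second to $\beta^{r-3}$, and then used (\ref{delta}).

\medskip

\emph{The size of $H_2$.} If $|G-I|\ge1$, let $x$ be a vertex of $X\setminus I$. Otherwise let $x$ be any vertex of $I$. The edges of $G^+$ through $x$ form a linear star $F_0$ with $t$ edges, say, where $t=1$ in the first case. In both cases, every other edge of $G^+$ meets $V(F_0)$ in at most one vertex, and such a vertex belongs to $V(G)\setminus X$.

We claim that $H_2$ has no linear star with $t$ edges. Suppose it has one. Each of its edges has two good vertices, so we can map $F_0$ onto it in such a way that the vertices of $F_0$ in $V(G)\setminus X$ go to good vertices. Map $X\setminus\{x\}$ bijectively to $L$. Map the remaining vertices of $G^+$ by a uniformly random injection into the set $W'$ of vertices of $H$ not yet used. An edge of $G^+$ outside $F_0$ goes to a set $f\cup\{z\}$ with $z\in L$. Here $f$ is either a uniformly random $(r-1)$-subset of $W'$, or a fixed good vertex together with a uniformly random $(r-2)$-subset of $W'$. Since $|W'|=n-O(1)$, in either case
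\[ \mathbb P(f\in M)\le2(r-1)!\,\gamma<\frac1{|G|}. \]
So with positive probability every edge of $G^+$ goes to an edge of $H$, a contradiction. Thus $|H_2|=O(n^{r-2})$ by Lemma \ref{de}, and $H_2$ is empty if $|G-I|\ge1$.

\medskip

Let $S_L$ be the family of all $r$-sets meeting $L$. At least $|M|$ members of $S_L$ are missing from $H$, so
\[ |H|\le|S_L|-\frac{|M|}2+|H_2|,\qquad |S_L|=\binom nr-\binom{n-\sigma+1}r\le(\sigma-1)\binom n{r-1}. \]
This proves (\ref{main}). If $|G-I|\ge1$, then $|H|\le|S_L|$, and equality forces $M=\emptyset$ and $H=S_L$. The least size of a set meeting all edges of $G^+$ is $\tau(G)$. So for large $n$, the family $S_L$ is $G^+$-free exactly when $\tau(G)>\sigma-1$, that is, when $\tau(G)=\sigma$. \qed

\bigskip

\noindent{\bf Proof of Corollary \ref{transition}.} By (\ref{cliques}), $\ex(n,K_m,G)=O(n^{m-1})$. This implies $\chi(G)\le m$, since otherwise all complete $m$-partite graphs would be $G$-free. For $r>m$, Lemma \ref{kk} gives $\ex(n,K_r,G)=O(n^{r-r/m})=o(n^{r-1})$. Now apply Theorem \ref{reduction}. \qed

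\section{Proof of Theorem \ref{planar}}

A \emph{layering} of $G$ is a partition $V_1,\dots,V_q$ of its vertices such that every edge lies in one part or joins two consecutive parts. The graph $G$ has \emph{layered treewidth} at most $\ell$ if it has a layering and a tree decomposition in which each bag contains at most $\ell$ vertices of each layer.

\begin{theorem}[Dujmovi\'c, Morin and Wood~\cite{DMW}]\label{dmw}
Every graph of Euler genus $g$ has layered treewidth at most $2g+3$. In particular, planar graphs have layered treewidth at most $3$.
\end{theorem}

We embed $G$ using a random array with one row for each layer, in which any two consecutive rows form a clique. The array holds one bag at a time. To move to the next bag we resample some entries, and this does not change the distribution of the array. The idea is related to the random walk method of Grzesik, Janzer and Nagy~\cite{GJN} and to the star-flips of Wang and Yang~\cite{WY}, both developed for bipartite Tur\'an problems.

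\begin{lemma}\label{embed}
Let $G$ have layered treewidth at most $\ell$, and put $D=3v^2\sqrt n$. Let $J$ be a nonempty $2\ell$-graph on $n$ vertices such that every $(2\ell-1)$-subset of an edge lies in at least $D$ edges. Then $\partial J$ contains $G$.
\end{lemma}

\begin{proof}
Choose an edge of $J$ and an ordering of its vertices uniformly at random. For a sequence $s$ of at most $2\ell$ vertices, let $\mu(s)$ be the probability that the ordered edge begins with $s$. This does not depend on the order of the entries of $s$. By hypothesis,
\begin{equation}\label{codeg}
\mu(s,x)\le\mu(s)/D\qquad\text{whenever $s$ has length } 2\ell-1.
\end{equation}

Fix a layering $V_1,\dots,V_q$ and a tree decomposition of $G$ as in the definition. Let $R$ be the random array with rows $R_0,\dots,R_{q+1}$, each of length $\ell$, generated as a Markov chain: the first row equals $A$ with probability $\mu(A)$, and a row $A$ is followed by a row $B$ with probability $\mu(A,B)/\mu(A)$. Then each pair of consecutive rows is a uniformly random ordered edge of $J$. We call the distribution of $R$ \emph{standard}.

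Fix a cell in a row $i$ with $1\le i\le q$. Let $a(R)$ be the largest probability of a single value in the conditional distribution of this cell, given all the other cells. We claim that
\begin{equation}\label{atom}
\mathbb E\,a(R)\le2\sqrt n/D.
\end{equation}
Let $Y$ be the entry of the cell, let $S$ be the rest of row $i$, and let $A$ and $B$ be the two neighboring rows. By the Markov property, the conditional distribution of $Y$ depends only on $(S,A,B)$. Let $\hat y(S,A,B)$ be a most likely value, so that $\mathbb E\,a(R)=\mathbb P(Y=\hat y)$. Put $\theta=\sqrt n/D$. The event $\mu(S,Y)<\theta\mu(S)/n$ has probability at most $\sum_S n\cdot\theta\mu(S)/n=\theta$. Any value of $(S,Y,A,B)$ outside this event has probability
\[ \frac{\mu(S,Y,A)\,\mu(S,Y,B)}{\mu(S,Y)}\le\frac{n}{\theta D^2}\cdot\frac{\mu(S,A)\,\mu(S,B)}{\mu(S)}, \]
by (\ref{codeg}). The last fraction sums to $1$ over all $(S,A,B)$, and each such triple has only one value $\hat y$. Hence $\mathbb P(Y=\hat y)\le\theta+n/(\theta D^2)=2\theta$, which proves (\ref{atom}).

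To \emph{resample} a cell is to replace its entry, using fresh randomness, by a sample from its conditional distribution given the other cells. This takes a standard array to a standard array.

Root the tree decomposition and process its bags so that parents come before children. We define a random map $\phi:V(G)\to V(J)$ and a standard array for each bag, with the following property. The vertices of the bag occupy distinct cells, a vertex $u\in V_i$ occupies a cell in row $i$, and the entry of this cell is $\phi(u)$. To process a bag, start with a copy of the array of its parent, or with any standard array in the case of the root. Vertices shared with the parent keep their cells. Take the other vertices $u$ of the bag one at a time. Give $u\in V_i$ the first cell of row $i$ not occupied by another vertex of the bag; there is one, as the bag has at most $\ell$ vertices in $V_i$. Resample this cell, and let $\phi(u)$ be its new entry. The bags containing $u$ form a subtree, so $\phi(u)$ is defined exactly once. The choice of cells is not random, so every array that arises is standard.

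Adjacent vertices of $G$ lie in a common bag, where they occupy distinct cells in the same row or in consecutive rows. So $\phi$ maps edges of $G$ to edges of $\partial J$. Conditional on all earlier choices, the probability that $\phi(u)$ equals one of the earlier images is at most $v\cdot a(R)$, where $R$ is the array being resampled and $a$ refers to the cell of $u$. By (\ref{atom}), the probability that $\phi$ is not injective is at most $v^2\cdot2\sqrt n/D<1$.
\end{proof}

\begin{lemma}\label{count}
If $G$ has layered treewidth at most $\ell$ and $r\ge2\ell$, then
\[ \ex(n,K_r,G)\le\ex(n,K_{2\ell-1},G)\cdot(3v^2\sqrt n)^{r-2\ell+1}. \]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $G$-free graph on $n$ vertices, let $J$ be the family of its $2\ell$-cliques, and put $D=3v^2\sqrt n$. As long as $J$ is nonempty, Lemma \ref{embed} gives a $(2\ell-1)$-set lying in at least one and fewer than $D$ edges of $J$. Select such a set and delete these edges from $J$. Continue until $J$ is empty. The selected sets are distinct cliques of $\Gamma$.

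Every $r$-clique $Q$ contains a selected set; let $f$ be the first one. When $f$ was selected, no $2\ell$-subset of $Q$ had been deleted. So each of the $r-2\ell+1$ vertices of $Q\setminus f$ is among the fewer than $D$ vertices that formed an edge with $f$ at that time. Thus each $f$ arises from at most $D^{r-2\ell+1}$ cliques $Q$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{planar}.} Put $\ell=2g+3$, so that $r\ge2\ell+1$. By the five color theorem when $g=0$, and by Heawood's bound $\chi(G)\le(7+\sqrt{1+24g})/2$ when $g\ge1$, we have $\chi(G)\le2\ell-1\le r-2$. Lemma \ref{erdos} gives $\ex(n,K_{2\ell-1},G)=o(n^{2\ell-1})$. By Theorem \ref{dmw} and Lemma \ref{count},
\[ \ex(n,K_r,G)=o\bigl(n^{(r+2\ell-1)/2}\bigr)=o(n^{r-1}). \]
The result follows from Theorem \ref{reduction}. \qed

\section{Proof of Theorems \ref{degenerate} and \ref{bipartite}}

The following lemma is a version for cliques of the two-sided dependent random choice used by Alon, Krivelevich and Sudakov~\cite{AKS}; see also~\cite{FS}.

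\begin{lemma}\label{drc}
Let $G$ be $d$-degenerate, and put $k=\chi(G)$ and $m=k(d+1)$. Then $\ex(n,K_m,G)=O(n^{m-1})$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $G$-free graph on $n$ vertices. Consider an ordered $m$-clique, written as $(Q_1,\dots,Q_k)$ with each $Q_i$ of length $d+1$. Let $A_i$ be the set of common neighbors of $\bigcup_{j\ne i}Q_j$.

We claim that there are an index $i$ and a set $S\subseteq\bigcup_{j\ne i}A_j$ with $|S|\le d$ such that fewer than $v$ vertices of $A_i$ are adjacent to all of $S$. If not, properly color $G$ with $1,\dots,k$ and embed its vertices in a degeneracy order, sending color $i$ into $A_i$. At each step the images of the earlier neighbors form such a set $S$, so an unused vertex is available. This gives a copy of $G$, a contradiction.

For these $i$ and $S$, every vertex of $Q_i$ lies in $A_i$ and is adjacent to all of $S$, by the definition of the sets $A_j$. We can therefore specify the clique as follows. Choose $i$, then the blocks $Q_j$ with $j\ne i$, which determine $A_i$, and then $S$. Fewer than $v^{d+1}$ choices remain for $Q_i$. So the number of ordered $m$-cliques is at most
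\[ k\cdot n^{m-d-1}\cdot(n+1)^d\cdot v^{d+1}=O(n^{m-1}). \qedhere \]
\end{proof}

\noindent{\bf Proof of Theorem \ref{degenerate}.} Put $m=\chi(G)(d+1)$ and let $r>m$. Lemmas \ref{drc} and \ref{kk} give $\ex(n,K_r,G)=O(n^{r-r/m})=o(n^{r-1})$. As $d\ge1$, we also have $r\ge\chi(G)+2$, so Theorem \ref{reduction} applies. The last statement follows from $\chi(G)\le d+1$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{bipartite}.} Part (i) follows from Lemma \ref{iterate} and Theorem \ref{reduction}. For (ii), Alon, Krivelevich and Sudakov~\cite{AKS} proved that $\ex_2(n,G)=O(n^{1+\alpha})$ with $\alpha=1-1/(4d)$. Since $\alpha^j\le4d/(4d+j)$,
\[ r-\sum_{j=0}^{r-1}\alpha^j\ \ge\ \sum_{j=1}^{r-1}\frac{j}{4d+j}\ \ge\ \frac{r(r-1)}{2(4d+r-1)}. \]
The right side exceeds $1$ when $(r-1)(r-2)>8d$. This condition also forces $r\ge5$, so (i) applies.

Finally, suppose $r\ge3$ and $d>\binom r2$, so that $d\ge2r-2$. Alon and Shikhelman~\cite{AS} proved that
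\[ \ex(n,K_r,K_{d,t})=\Theta\bigl(n^{r-\binom r2/d}\bigr) \]
when $d\ge2r-2$ and $t>(d-1)!$. The exponent exceeds $r-1$, so by (\ref{cliques}) the $d$-degenerate graph $K_{d,t}$ does not satisfy (\ref{main}). \qed

\section{Concluding remarks}

$\bullet$ By Theorem \ref{reduction} and the four color theorem, the case $r=6$ of Question \ref{q1} would follow from $\ex(n,K_6,G)=o(n^5)$ for all planar $G$. Lemma \ref{count} gives only $o(n^{11/2})$. The case $r=5$ lies outside the range of Theorem \ref{reduction} when $\chi(G)=4$.

\medskip

\noindent$\bullet$ Let $r_0(d)$ be the least integer such that (\ref{main}) holds for all $d$-degenerate graphs and all $r\ge r_0(d)$. We have shown that $d+1\le r_0(d)\le(d+1)^2+1$. It would be interesting to know whether $r_0(d)=O(d)$.

\medskip

\noindent$\bullet$ Our positive results concern $r\ge4$. They do not decide which graphs have $\ex_3(n,G^+)=O(n^2)$, and in particular they leave open the question from~\cite{KMV3} about planar graphs with an acyclic $3$-coloring. Corollary \ref{transition} does show that every graph with $\ex_3(n,G^+)=O(n^2)$ satisfies (\ref{main}) for all $r\ge5$, and also for $r=4$ if it is bipartite.

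\end{document}
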